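\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\scat}{\operatorname{sc}}

\title{Antidirected trees of linear maximum degree\\ in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\eta>0$ there is $c>0$ such that minimum semidegree $(1+\eta)\frac k2$ forces an oriented graph, of any order, to contain all balanced antidirected trees with $k$ edges and maximum degree at most $ck$. Stein and Z\'arate-Guer\'en obtained this conclusion for hosts on $O(k)$ vertices and trees of polylogarithmic maximum degree.

More generally, we determine asymptotically the semidegree threshold of every antidirected tree of sublinear maximum degree: it is the size of the larger partition class. The restriction to sublinear degree cannot be relaxed. Our result gives an asymptotic form of two conjectures of Stein, whose exact forms were recently disproved by Gutin and Hao.
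\end{abstract}

\section{Introduction}

How large does the minimum degree of a graph have to be to force a given tree with $k$ edges? Degree $k$ always suffices, as the tree can then be embedded greedily. For paths, a classical observation of Dirac and of Erd\H os and Gallai~\cite{eg} is that $\frac k2$ is enough, provided that some component has more than $k$ vertices.

For an oriented graph $D$, the corresponding parameter is the \emph{minimum semidegree} $\delta^0(D)$, the least of all in- and out-degrees. Jackson~\cite{jackson} proved that $\delta^0(D)>\frac k2$ forces a directed path with $k$ edges, and Stein~\cite{survey1} conjectured that it forces every orientation of this path. Much attention has gone to \emph{antidirected} orientations, in which every vertex is a source or a sink. For these it is natural to use the \emph{minimum pseudo-semidegree} $\bar\delta^0(D)\ge\delta^0(D)$, the least of all non-zero in- and out-degrees (or $0$ if $D$ has no edges). Following partial results such as~\cite{ks}, Gao and Lo~\cite{gl} proved that $\bar\delta^0(D)\ge d$ forces an antidirected path with $2d-1$ edges.

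Less is known about antidirected trees, or \emph{antitrees} for short. An antitree is \emph{balanced} if it has equally many sources and sinks, and its maximum degree $\Delta(T)$ is that of the underlying tree. The main result so far is the following.

\begin{theorem}[Stein and Z\'arate-Guer\'en \cite{sz}]\label{thm:sz}
Let $\eta\in(0,1)$ and $C\in\mathbb N$, let $n$ be sufficiently large, and let $k\ge\eta n$. If $D$ is an $n$-vertex oriented graph with $\delta^0(D)>(1+\eta)\frac k2$, and $T$ is a balanced $k$-edge antitree with $\Delta(T)\le(\log n)^C$, then $D$ contains $T$.
\end{theorem}

Kontogeorgiou, Santos and Stein~\cite{kss2} reproved Theorem~\ref{thm:sz} and obtained variants for digraphs, under the same restrictions on $k$ and $\Delta(T)$. There are also related results for hosts without oriented $4$-cycles~\cite{st} and for spanning trees of constant maximum degree~\cite{ass}. The conjecture of Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{ahlrt}, that more than $(k-1)n$ edges force every $k$-edge antitree, is now a theorem~\cite{rs,ssw}. It does not apply here, as our hosts may have only about half as many edges.

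Stein~\cite[Conjectures 6.8 and 7.6]{survey2} conjectured that $\delta^0(D)>\frac k2$, and even $\bar\delta^0(D)>\frac k2$, forces all balanced $k$-edge antitrees of maximum degree $o(n)$. Gutin and Hao~\cite{gh} disproved both conjectures, also with $o(k)$ in place of $o(n)$, using hosts of semidegree $\frac{k+1}2$. We show that with $o(k)$ both conjectures are asymptotically true. In fact, we remove the condition $k\ge\eta n$ from Theorem~\ref{thm:sz} and at the same time allow linear maximum degree.

\begin{theorem}\label{thm:balanced}
For every $\eta\in(0,1)$ there is $c>0$ such that for all $k\ge1$, every oriented graph $D$ with $\bar\delta^0(D)\ge(1+\eta)\frac k2$ contains every balanced antitree $T$ with $k$ edges and $\Delta(T)\le ck$.
\end{theorem}

We prove this in the following form, which covers unbalanced antitrees too.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1)$ there is $c>0$ such that for all integers $d\ge1$, every oriented graph $D$ with $\bar\delta^0(D)\ge d$ contains every antitree $T$ with at most $(1-\eta)d$ sources, at most $(1-\eta)d$ sinks, and $\Delta(T)\le cd$.
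\end{theorem}

To deduce Theorem~\ref{thm:balanced}, apply Theorem~\ref{thm:main} with $\eta/4$ and $d=\lceil(1+\eta)\frac k2\rceil$, noting that $1\le\Delta(T)\le ck$ forces $k$ to be large when $c$ is small.

The semidegree in Theorem~\ref{thm:main} is asymptotically optimal for each individual tree. Indeed, if the larger partition class of $T$ has size $m$, then $T$ is not contained in the blow-up of the directed triangle with parts of size $m-1$. So for antitrees with $\Delta(T)=o(|T|)$, the least semidegree that forces $T$ is $(1+o(1))m$. This fails if $o(|T|)$ is replaced with any fixed positive multiple of $|T|$, as a variant of the examples in~\cite{gh,kss} shows.

\begin{proposition}\label{prop:sharp}
For every even $r\ge2$ there are arbitrarily large $k$, balanced $k$-edge antitrees $T$ with $\Delta(T)\le 2k/r$, and tournaments $D$ with $\delta^0(D)>(1+2^{-r-1})\frac k2$, such that $D$ does not contain $T$.
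\end{proposition}

In undirected graphs, Pokrovskiy's hyperstability theorem~\cite{pok} transfers embedding results from dense to sparse hosts when the trees have constant maximum degree (see also~\cite{dprs}). Our trees have linear degree, and we argue directly instead.

We outline the proof in Section~\ref{sec:sketch} and collect preliminaries in Section~\ref{sec:prelim}. Section~\ref{sec:degree} deals with host vertices of large degree, and Section~\ref{sec:tools} develops our two embedding tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:concl} lists open problems.

\section{Proof sketch}\label{sec:sketch}

\paragraph{Preparation.}
We split each vertex of $D$ into an out-copy and an in-copy. This gives a bipartite graph, in which we have to embed $T$ without using both copies of any vertex. Unless $T$ is easy to embed, this graph has a subgraph $G$ of maximum degree $O(d)$ in which almost all degrees are at least about $d$. We cut $T$ into small pieces by removing a bounded number of vertices, the seeds. As $\Delta(T)\le cd$, the seeds have few neighbours. However, almost all of $T$ may lie at distance two from the seeds, so we cannot use long connecting walks as in~\cite{sz}.

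\paragraph{Fans and hubs.}
A \emph{fan} at a vertex is a small set of its neighbours through which one can escape from any prescribed set of $O(d)$ vertices. If the image of a seed has a fan, the pieces below the seed can be embedded greedily at any later time. A \emph{hub} consists of four consecutive layers of $O(d)$ vertices, with nearly full degree from each layer to the next, except at certain vertices from which one can escape. Inside a hub we use regularity. We find a matching-like structure that is large enough for all of $T$ and can be reached in two steps from the seeds. This is the only place where we need that $D$ is oriented.

\paragraph{Sketch of the proof of Theorem~\ref{thm:main}.}
We count the two-edge paths of $G$ whose ends have few common neighbours. If there are few such paths, a random walk finds a hub without exceptional vertices, and $T$ embeds there. Otherwise these paths yield a subgraph in which all vertices on one side have fans. We then embed $T$ in rounds, one connected group of seeds at a time. In each round we use a fan to move away from everything used so far. At the new location, either all seeds of the group can be given fans, or there is a hub that takes the pieces of those seeds that have no fan.

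\paragraph{Origin of the ideas.}
Placing the seeds in two adjacent clusters and the pieces in a matching goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}. Matchings and reserved cluster slices were used for antitrees in~\cite{sz,kss2}, and Rozho\v n~\cite{roz} exploited sublinear maximum degree in dense undirected hosts. Treating large degrees, dense parts and expanding parts separately follows the approach of Ajtai, Koml\'os, Simonovits and Szemer\'edi, as developed in~\cite{hkpsss}, although we do not use their decomposition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and constants}

We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$. Given $\eta$, we choose, from right to left, constants
\[
c\ll\beta\ll\varepsilon\ll\theta\ll\gamma\ll\sigma\ll 1/K\ll\alpha\ll\tau\ll\xi\ll\eta,
\]
with $1/\xi\in\mathbb N$. Until the end of Section~\ref{sec:proof}, we let $d$, $D$ and $T$ be as in Theorem~\ref{thm:main}. We may assume that $T$ has an edge, and hence $d\ge1/c$. Note that $|T|\le2d$.

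\subsection{The split graph}

The \emph{split graph} of $D$ is the bipartite graph with \emph{sides} $V^+=\{v^+:\deg^+(v)>0\}$ and $V^-=\{v^-:\deg^-(v)>0\}$, and with an edge $u^+v^-$ for every edge of $D$ from $u$ to $v$. Its minimum degree is at least $d$. We call $v^+$ and $v^-$ \emph{twins}.

An \emph{embedding} of a subtree of $T$ is a homomorphism to the split graph that sends sources to $V^+$ and sinks to $V^-$, and under which no two vertices have equal or twin images. An embedding of $T$ gives a copy of $T$ in $D$. While an embedding is being constructed, its images and their twins are called \emph{taken}. So at most $4d$ vertices are ever taken.

Each embedded vertex takes at most one vertex on each side. Hence, if $F$ is a rooted subtree of $T$, if $\Lambda$ is a subgraph with $\delta(\Lambda)\ge|F|$, and if a vertex $u$ on the appropriate side has at least $|F|$ neighbours in $V(\Lambda)$, then we can embed $F$ \emph{greedily}, with its root at $u$ and all other vertices in $\Lambda$.

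Recall that a graph with $n\ge1$ vertices and at least $an$ edges has a subgraph of minimum degree at least $a$. We also need the following variant.

\begin{lemma}\label{lem:core}
Let $0<a\le b$, let $\Lambda$ be a graph with all degrees in $[a,b]$, and let $Z$ be a finite set. There is $Z^*\supseteq Z$ with $|Z^*|\le 3b|Z|/a$ such that all degrees in $\Lambda-Z^*$ are at least $a/4$.
\end{lemma}

\begin{proof}
Starting from $\Lambda-Z$, repeatedly delete a vertex of degree less than $a/4$, and let $Y$ be the set of deleted vertices. At most $a|Y|/4$ edges of $\Lambda-Z$ meet $Y$. Summing degrees over $Y$ gives $a|Y|\le a|Y|/2+b|Z|$. So we can take $Z^*=Z\cup Y$.
\end{proof}

\subsection{Tree decompositions}

Root $T$ at a source. Every subtree is rooted at its vertex closest to the root of $T$, and the \emph{parent} of a subtree is the parent of its root.

\begin{lemma}\label{lem:tree}
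There is a set $S\subseteq V(T)$ containing the root, with $|S|\le30/\beta$, such that every component of $T-S$ has at most $\beta d$ vertices and has either
\begin{enumerate}[(i)]
\item exactly one neighbour in $S$, or
\item exactly two neighbours in $S$, which are sources at distance at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly choose a lowest vertex whose current subtree has more than $\beta d$ vertices, and delete this subtree. The chosen vertices and the root form a set of size at most $3/\beta$ whose removal leaves components of order at most $\beta d$. Closing this set under lowest common ancestors gives a set $S_1$ with $|S_1|\le6/\beta$. Each component of $T-S_1$ has at most two neighbours in $S_1$, and fewer than $|S_1|$ components have two.

For each of the latter, let $p_0\dots p_\ell$ be the path between its two neighbours. If $\ell\le5$, add all inner vertices of this path. Otherwise, add $p_1$ if $p_0$ is a sink, and add $p_{\ell-1}$ if $p_\ell$ is a sink. The resulting set $S$ has size at most $5|S_1|$ and is as required.
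\end{proof}

We call the vertices of $S$ \emph{seeds} and the components of $T-S$ \emph{pieces}. A piece is \emph{pendant} in case~(i) and a \emph{link} in case~(ii). The bound on $\Delta(T)$ gives
\begin{equation}\label{eq:few}
|S\cup N_T(S)|\le 60cd/\beta\le\beta^6d.
\end{equation}
In particular, there are at most $\beta^6d$ pieces.

\subsection{Diregularity}

A bipartite graph with classes $A,B$ is \emph{$\varepsilon$-regular} if for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$, the densities of $(A',B')$ and $(A,B)$ differ by less than $\varepsilon$. We call a vertex \emph{typical} to a set $B'$ if it has at least $\theta|B'|/2$ neighbours in $B'$. If $(A,B)$ is $\varepsilon$-regular of density at least $\theta$, and $B'\subseteq B$ has size greater than $\varepsilon|B|$, then all but at most $\varepsilon|A|$ vertices of $A$ are typical to $B'$.

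\begin{lemma}[Diregularity lemma \cite{as}, degree form]\label{lem:reg}
There is $M=M(\varepsilon)$ with the following property. Let a digraph on $n\ge M$ vertices be given, with a partition of its vertices into at most $32$ parts. Then there are disjoint \emph{clusters} of a common size $m\in[n/M,\varepsilon n]$, each inside one part and together missing at most $\varepsilon n$ vertices, and a subdigraph $D'$ on their union, such that
\begin{enumerate}[(i)]
\item in passing to $D'$, each vertex of $D'$ loses at most $(\theta+2\varepsilon)n$ out-neighbours and at most $(\theta+2\varepsilon)n$ in-neighbours;
\item the clusters are independent in $D'$, and the edges of $D'$ from any cluster to any other form an $\varepsilon$-regular pair of density $0$ or at least $\theta$.
\end{enumerate}
\end{lemma}

The lemma is usually stated without the initial partition. To obtain the form above, apply the usual one with $\varepsilon'\ll\varepsilon$ and density $\theta+\varepsilon'$. Then cut each cluster, of size $m'$ say, into sets of size $\lfloor\varepsilon m'/100\rfloor$ that each lie in one part, and discard the leftovers.

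\section{Vertices of large degree}\label{sec:degree}

Our first step bounds the maximum degree of the host.

\begin{lemma}\label{lem:degree}
If $D$ does not contain $T$, then the split graph has a non-empty subgraph $G$ with all degrees in $[d/4,Kd]$ and with $e(G)\le2d|G|$, in which all but at most $\tau^2|G|$ vertices have degree at least $(1-\xi)d$.
\end{lemma}

\begin{proof}
Let each vertex of the split graph select $d$ of its edges. The selected edges form a graph $G_0$, of order $n$ say, with $\delta(G_0)\ge d$ and $e(G_0)\le dn$. We work in $G_0$. Let $H$ consist of the vertices of degree greater than $Kd$ and their twins. Define $H'\supseteq H$ in the same way, with $K^{1/4}d$ in place of $Kd$. Then $|H|\le4n/K$ and $|H'|\le4n/K^{1/4}$. Let $L$ be the set of vertices outside $H'$ with at least $\alpha d$ neighbours in $H$. We claim that
\begin{equation}\label{eq:L}
|L|\le4\alpha n.
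\end{equation}

Suppose not. Then there is a set $L_0\subseteq L$ of at least $\alpha n$ vertices, all on one side, such that either each of them has at least $(1-\xi)d$ neighbours in $H'$, or each of them has at least $\xi d$ neighbours outside $H'$.

In the first case there are at least $(1-\xi)d|L_0|\ge(1-2\xi)d(|L_0|+|H'|)$ edges between $L_0$ and $H'$. They contain a subgraph of minimum degree at least $(1-2\xi)d$. This subgraph contains no pair of twins, since $H'$ is closed under twins and misses $L_0$. Both classes of $T$ have size at most $(1-\eta)d$, so we can embed $T$ there vertex by vertex, a contradiction.

In the second case, at each vertex of $L_0$ colour $\lceil\alpha d\rceil$ edges to $H$ red, and $\lceil\alpha d\rceil$ edges to vertices outside $H'$ blue. As long as possible, delete
\begin{itemize}
\item a vertex of $H$ with fewer than $\sqrt Kd$ remaining coloured edges, or
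\item a vertex outside $H\cup L_0$ with fewer than $\alpha^3d$ remaining coloured edges, or
\item a vertex of $L_0$ that has lost more than $\alpha d/2$ coloured edges.
\end{itemize}
Deletions of the first two kinds destroy at most $(4/\sqrt K+\alpha^3)dn<\alpha d|L_0|/2$ coloured edges. So some vertex of $L_0$ survives. The surviving blue edges form a graph $\Lambda$ that avoids $H'$ and has all degrees in $[\alpha^3d,K^{1/4}d]$.

Let $S'$ consist of those vertices of $S\cup N_T(S)$ that have to be mapped to the side opposite $L_0$. Then $S'$ is non-empty and independent, $|S'|\le\beta d$ by~\eqref{eq:few}, and each component of $T-S'$ is a single seed or lies in a piece. Starting at a vertex of $S'$, and keeping the embedded part connected, we map $S'$ to surviving vertices of $H$ and the components of $T-S'$ into $\Lambda$.

For a later vertex of $S'$, the image of its embedded neighbour lies in $L_0\cap V(\Lambda)$. So it has at least $\alpha d/2$ surviving neighbours in $H$, of which at most $|S'|$ are taken. For a component, apply Lemma~\ref{lem:core} to $\Lambda$ and the set $Z$ of taken vertices. As $|Z^*|\le12K^{1/4}d/\alpha^3<\sqrt Kd$, the image of the embedded neighbour of the component has a neighbour in $\Lambda-Z^*$. From there we embed the component greedily in $\Lambda-Z^*$. Thus $T$ embeds, and this contradiction proves~\eqref{eq:L}.

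By~\eqref{eq:L}, all but at most $5\alpha n$ vertices of $G_0-H$ have degree at least $(1-\alpha)d$ in $G_0-H$. Obtain $G$ from $G_0-H$ by repeatedly deleting a vertex of degree less than $d/4$, and let $Y$ be the set of deleted vertices. At most $d|Y|/4$ edges are lost, so $(|Y|-5\alpha n)(1-\alpha)d\le d|Y|/2$, which gives $|Y|\le11\alpha n$. Hence $|G|\ge n/2$, and at most $6\alpha n/\xi$ vertices of $G$ have more than $\xi d/2$ neighbours in $Y$. As $\alpha\ll\tau$, the graph $G$ is as required.
\end{proof}

\section{Fans and hubs}\label{sec:tools}

In this section, $G$ is a subgraph of the split graph with all degrees in $[d/4,Kd]$. Neighbourhoods refer to $G$ unless stated otherwise.

\subsection{Fans}

For a set $R\subseteq V(G)$ contained in one side, let $\partial R$ be the set of vertices with at least $\gamma d$ neighbours in $R$. Note that $|\partial R|\le K|R|/\gamma$.

\begin{definition}[scattered set; spreading vertex]
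Let $\Lambda\subseteq G$. A set $R$ contained in one side is \emph{scattered towards $\Lambda$} if each of its vertices has at least $\sigma d$ neighbours in $V(\Lambda)\setminus\partial R$. If $\Lambda=G$, we just say that $R$ is \emph{scattered}. A vertex is \emph{spreading} if its neighbourhood contains a scattered set of size at least $\sigma d$.
\end{definition}

Being scattered towards $\Lambda$ passes to subsets. For any $R$ contained in one side, we write $\scat(R)$ for the set of vertices of $R$ with at least $\sigma d$ neighbours outside $\partial R$. This set is always scattered.

\begin{definition}[fan]
A set $R$ contained in one side is a \emph{fan towards $\Lambda$} if for every set $Z$ with $|Z|\le d/\sqrt\gamma$, at least $\beta^5d$ vertices of $R$ have at least $\sigma d/2$ neighbours in $V(\Lambda)\setminus Z$.
\end{definition}

The next lemma provides many fans at the cost of few vertices.

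\begin{lemma}\label{lem:fan}
Let $q\le Kd$, and for $i\in[q]$ let $R_i$ be scattered towards $\Lambda_i$, with $|R_i|\ge\sigma d/4$. If $|\bigcup_iR_i|\le d/\beta^2$, then there is $R\subseteq\bigcup_iR_i$ with $|R|\le\beta^2d$ such that each $R\cap R_i$ is a fan towards $\Lambda_i$.
\end{lemma}

\begin{proof}
Put each vertex of $\bigcup_iR_i$ into $R$ independently with probability $p=\beta^4/2$. We require that $|R|\le\beta^2d$ and that, for every $i$, we have $|R\cap R_i|\ge p\sigma d/8$ and each vertex outside $\partial R_i$ has at most $2p\gamma d$ neighbours in $R\cap R_i$. At most $Kd^2/\beta^2$ vertices have a neighbour in $\bigcup_iR_i$, so there are $O(d^3)$ non-trivial requirements. By Chernoff's inequality, each fails with probability at most $e^{-\beta^5d}$. So some $R$ satisfies them all.

Let $|Z|\le d/\sqrt\gamma$. Counting edges shows that at most $4p\gamma|Z|/\sigma\le p\sigma d/16$ vertices of $R\cap R_i$ have more than $\sigma d/2$ neighbours in $Z\setminus\partial R_i$. At least $p\sigma d/16\ge\beta^5d$ vertices remain, and each has at least $\sigma d/2$ neighbours in $V(\Lambda_i)\setminus Z$.
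\end{proof}

\subsection{Embedding trees in hubs}

\begin{definition}[hub]
A \emph{hub} $(W_0,W_1,W_2,W_3;O)$ consists of sets $W_0,W_2\subseteq V(G)\cap V^-$ and $W_1,W_3\subseteq V(G)\cap V^+$, not necessarily disjoint, and a possibly empty scattered set $O\subseteq W_2$, such that
\begin{enumerate}[(i)]
\item $|W_3|\ge\sigma d$, and $|W_i|\le d/\gamma^7$ for all $i$;
\item for $i=1,2,3$, each vertex of $W_i\setminus O$ has at least $(1-3\xi)d$ neighbours in $W_{i-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hub}
Let $(W_0,W_1,W_2,W_3;O)$ be a hub, and let $U$ be a set of at most $6d$ vertices that misses $W=W_0\cup\dots\cup W_3$. Let $T'$ be a subtree of $T$ that is a union of seeds and pieces and whose root is a seed. If $O\ne\emptyset$, suppose that every piece in $T'$ is pendant and has a sink as its parent. Then $T'$ has an embedding in $G-U$ that maps all source seeds to $W_3$.
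\end{lemma}

\begin{proof}
We regularise the hub, choose sites for the pieces, and then embed.

\paragraph{Regularising.}
Let $D_W$ be the subdigraph of $D$ that corresponds to $G[W]$. Its order is between $\sigma d$ and $4d/\gamma^7$. Partition its vertices $v$ according to which of the five sets $W_0,\dots,W_3,O$ meet $\{v^+,v^-\}$, and apply Lemma~\ref{lem:reg}. By the choice of constants, $\beta d\le\varepsilon m$ and $m\le\xi d$, fewer than $\sigma d$ vertices lie in no cluster, and each vertex of $D'$ loses at most $\xi d$ out-neighbours and at most $\xi d$ in-neighbours.

For a cluster $B$, each of $B^+=\{v^+:v\in B\}$ and $B^-=\{v^-:v\in B\}$ is contained in or disjoint from each of the five sets. Those of $B^+,B^-$ that lie in $W$ are the \emph{nodes} of $B$. A node is \emph{open} if it lies in $O$. Nodes $B_1^+$ and $B_2^-$ are \emph{adjacent} if $D'$ has an edge from $B_1$ to $B_2$. In this case $B_1\neq B_2$, and $G$ contains an $\varepsilon$-regular pair of density at least $\theta$ between the two nodes.

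Set $h=\lfloor(1-4\xi)d/m\rfloor$, so that $(1-5\xi)d\le hm\le d$. Then
\begin{enumerate}[(a)]
\item for $i=1,2,3$, each node in $W_i\setminus O$ is adjacent to at least $h$ nodes in $W_{i-1}$;
\item if $B^+\subseteq W_1$ and $B^-\subseteq W_2\setminus O$, then the nodes adjacent to $B^+$ or $B^-$ belong to at least $2h$ different clusters.
\end{enumerate}
For (a), consider any vertex of the node. For (b), note that any $v\in B$ has at least $hm$ out-neighbours and at least $hm$ in-neighbours in $D'$, and that these are all distinct because $D$ is oriented.

\paragraph{Choosing sites.}
Fix a node $P\subseteq W_3$ and a set $\mathcal Y$ of $h$ nodes in $W_2$ adjacent to $P$. If all of these are open, choose any $Q\in\mathcal Y$ and set $\mathcal X=\emptyset$. Otherwise choose $Q\in\mathcal Y$ that is not open, and let $\mathcal X$ be a set of $h$ nodes in $W_1$ adjacent to $Q$. A \emph{site} is either an open node of $\mathcal Y$, or a pair of adjacent nodes at least one of which is in $\mathcal X\cup\mathcal Y$. We claim that
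\begin{equation}\label{eq:sites}
\text{there are $h$ sites, no two of which involve the same cluster.}
\end{equation}

This is clear if all nodes of $\mathcal Y$ are open, so assume otherwise. Let $\mathcal H$ be the graph on the clusters in which two clusters are joined if a node of one and a node of the other form a site. Let $\mathcal O$ be the set of clusters with an open node in $\mathcal Y$. Let $\mathcal B$ be the set of clusters $B\notin\mathcal O$ with $B^+\in\mathcal X$ and $B^-\in\mathcal Y$. Set $g=h-|\mathcal O|-|\mathcal B|\ge0$.

At least $2h-2(h-g)=2g$ clusters outside $\mathcal O\cup\mathcal B$ have a node in $\mathcal X\cup\mathcal Y$. By (a), each of them has degree at least $g$ in $\mathcal H-(\mathcal O\cup\mathcal B)$. So this graph has a matching of size $g$. Indeed, a maximum matching with fewer edges would miss two of these clusters. Together they would send at least $2g$ edges to the matching, and thus at least three to one matching edge, giving an augmenting path.

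The $g$ matching edges and the clusters of $\mathcal O$ give $h-|\mathcal B|$ sites. Now treat the clusters $B\in\mathcal B$ in turn. At most $2(h-1)$ other clusters lie in $\mathcal B$ or are involved in a site chosen so far. By (b), $B$ has a neighbour in $\mathcal H$ that is not among them, and this gives a new site. We have proved~\eqref{eq:sites}.

From now on we only consider these $h$ sites. In each site that is a pair, designate a node from $\mathcal X\cup\mathcal Y$ as its \emph{head}. The \emph{anchor} of the site is $Q$ if the head is in $\mathcal X$, and $P$ otherwise. Thus head and anchor are adjacent.

\paragraph{Embedding the seeds.}
Fix $\lceil\xi m\rceil$ vertices in each cluster. For a node $C$, let the \emph{slice} $C^1$ consist of the copies of these vertices, and let $C^2=C\setminus C^1$. The slices of $P$, $Q$ and the nodes of the sites will only be used for $S\cup N_T(S)$. By~\eqref{eq:few}, at most $\varepsilon m$ vertices of any such slice are ever taken.

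Call $v\in P$ \emph{good} if it is typical to $Q^1$, and typical to the slice of the head for all but at most $\sqrt\varepsilon h$ of the sites with anchor $P$. Define good vertices of $Q$ symmetrically. By double counting, at most $2\sqrt\varepsilon m$ vertices in each of $P,Q$ are not good.

We embed $T'$ from the root downwards, one seed or piece at a time. Source seeds go to good vertices of $P^1$, and sink seeds to good vertices of $Q^1$. We will ensure that the image of the parent of a seed is typical to the slice in question. As $\theta\xi m/2>3\sqrt\varepsilon m$, a good untaken vertex is then available for each seed.

\paragraph{Assigning a piece to a site.}
Suppose the piece $F$ is next, and that its parent was mapped to $v$. Let $Z$ consist of $U$, the taken vertices, and the vertices of $P$, $Q$ and the sites together with their twins. Then $|Z|\le15d$. Lemma~\ref{lem:core} gives $Z^*\supseteq Z$ with $|Z^*|\le180Kd$ such that all degrees in $G-Z^*$ are at least $d/16$.

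Call a vertex of $O$ \emph{blocked} if it has fewer than $\sigma d/2$ neighbours outside $Z^*$. As $O$ is scattered, each blocked vertex has at least $\sigma d/2$ neighbours in $Z^*\setminus\partial O$. So at most $2\gamma|Z^*|/\sigma\le\xi^2d/4$ vertices are blocked.

An open site is \emph{unavailable} if it has more than $\xi m$ blocked vertices. A pair is \emph{unavailable} if $v$ lies in its anchor and is not typical to the slice of its head. At most $\xi d/(4m)+\sqrt\varepsilon h\le\xi h$ sites are unavailable.

The \emph{type} of a piece is the least $j\in\{1,\dots,1/\xi\}$ such that its proportion of sources lies in $[(j-1)\xi,j\xi]$. Let $t_j$ be the total order of the pieces of type $j$ in $T'$. We assign $F$ to an available site that has so far received the fewest vertices from pieces of the type of $F$. Under this rule, no site ever receives more than $t_j/((1-\xi)h)+\beta d$ vertices from pieces of type $j$. Since $\sum_jj\xi t_j\le(1-\eta)d+\xi|T|$, each site receives at most
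\[
\frac{(1-\eta+2\xi)d}{(1-\xi)h}+\frac{\beta d}\xi\le(1-4\xi)m
\]
sources. In the same way it receives at most $(1-4\xi)m$ sinks. For a node $C$ of a site, vertices of $C^2$ will only be taken by pieces assigned to that site. So the set $\tilde C$ of vertices of $C^2$ that are untaken before we embed $F$ has size at least $2\xi m$.

\paragraph{Embedding a piece.}
First suppose that $F$ is assigned to a pair $C_1C_2$ with head $C_1$ and anchor $J$, and write $\{P,Q\}=\{J,J'\}$. We embed $F$ from its root downwards, as follows.
\begin{itemize}
\item A vertex that belongs on the side of $C_1$ goes to $C_1^1$ if it is in $N_T(S)$, and to $\tilde C_1$ otherwise. Its image is chosen typical to $J^1$ and to $\tilde C_2$.
\item A vertex that belongs on the other side goes to $J^1$ if it is in $N_T(S)$, and to $\tilde C_2$ otherwise. Its image is chosen typical to $C_1^1$ and to $\tilde C_1$, and in the former case also to $(J')^1$.
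\end{itemize}
At each step, the image of the parent is typical to the target set. For the root of $F$ this holds because $v$ is good and the site is available. So there are at least $\theta\xi m/2$ candidates, of which at most $\varepsilon m$ are taken and at most $3\varepsilon m$ fail a typicality requirement. Thus $F$ embeds. If a seed has its parent in $F$, then this parent is in $N_T(S)$, and its image is typical to the slice needed for the seed, as promised.

Now suppose that $F$ is assigned to an open node $C$. Then $O\neq\emptyset$, so $F$ is pendant and $v\in Q$. At least $\xi m$ vertices of $\tilde C$ are not blocked. Since $C$ is adjacent to $P$, we can map the root of $F$ to an untaken neighbour of $v$ in $P^1$ that is typical to the set of these vertices. Map the children of the root into this set. Each of their images has at least $\sigma d/2$ neighbours in $G-Z^*$, so the rest of $F$ embeds greedily in $G-Z^*$.

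All images lie in $W$ or outside $Z^*$, and hence avoid $U$. The source seeds are mapped to $P\subseteq W_3$.
\end{proof}

\section{Antitrees: The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $D$ does not contain $T$. Let $G$ be given by Lemma~\ref{lem:degree}, and set $n=|G|$. Let $v_0,v_1,\dots$ be the stationary random walk on $G$: the vertex $v_0$ is chosen with probability proportional to its degree, and $v_{i+1}$ is a uniformly random neighbour of $v_i$. As $2e(G)\ge dn/4$, we have $\mathbb P[\deg(v_i)<(1-\xi)d]\le4\tau^2$.

If a vertex of degree at least $(1-\xi)d$ has fewer than $(1-2\xi)d$ neighbours in a set $Y$, then at least a $\xi$-fraction of its neighbours lie outside $Y$. Hence, for any set $Y$, which may depend on $v_0$,
\begin{equation}\label{eq:walk}
\mathbb P\big[\,|N(v_i)\cap Y|<(1-2\xi)d\,\big]\le4\tau^2+\mathbb P[v_{i+1}\notin Y]/\xi.
\end{equation}

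Call a walk $uvw$ \emph{thin} if $u$ and $w$ have fewer than $\gamma d$ common neighbours. Note that a thin walk is a path.

\subsection{Few thin paths}

Suppose first that $v_0v_1v_2$ is thin with probability at most $\tau$. Set $B_1=N(v_0)$, and for $i=1,2,3$ let $B_{i+1}$ be the set of vertices with at least $\gamma^2d$ neighbours in $B_i$. These four sets have size at most $Kd(K/\gamma^2)^3\le d/\gamma^7$. Let $p_i=\mathbb P[v_i\notin B_i]$. We claim that
\begin{equation}\label{eq:p}
p_{i+1}\le2p_i+\tau\quad\text{for }i=1,2,3.
\end{equation}

With probability at least $p_{i+1}-\tau$, we have $v_{i+1}\notin B_{i+1}$ while $v_{i-1}$ and $v_{i+1}$ have at least $\gamma d$ common neighbours. Condition on any such outcome of $v_0,\dots,v_{i-1},v_{i+1}$. Then $v_i$ is a common neighbour of $v_{i-1}$ and $v_{i+1}$, chosen with probability inversely proportional to its degree. So each possibility has probability at most $4K/(\gamma d)$. Fewer than $\gamma^2d$ of them lie in $B_i$, and thus $v_i\notin B_i$ with conditional probability at least $\frac12$. This proves~\eqref{eq:p}. As $p_1=0$, we get $p_i\le7\tau$ for $i\le4$.

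Let $W_0=B_4$, and for $j=1,2,3$ let $W_j$ be the set of vertices of $B_{4-j}$ with at least $(1-2\xi)d$ neighbours in $W_{j-1}$. Set $r_j=\mathbb P[v_{4-j}\notin W_j]$. Then $r_0\le7\tau$, and $r_j\le8\tau+r_{j-1}/\xi$ by~\eqref{eq:walk}. So $r_3<\frac14$. Since $\mathbb P[v_0\in V^-]=\frac12$, there is a choice of $v_0\in V^-$ for which $W_3$ contains at least half of $N(v_0)$. For this choice, $(W_0,W_1,W_2,W_3;\emptyset)$ is a hub. Lemma~\ref{lem:hub} with $T'=T$ and $U=\emptyset$ embeds $T$, a contradiction.

\subsection{Many thin paths}

Now suppose that $v_0v_1v_2$ is thin with probability greater than $\tau$.

\paragraph{Preparing the host.}
Set $Y_0=V(G)$, and let $Y_{j+1}$ be the set of vertices with at least $(1-2\xi)d$ neighbours in $Y_j$. By~\eqref{eq:walk} and stationarity, $\mathbb P[v_0\notin Y_3]\le12\tau^2/\xi^2\le\tau/4$. So with probability at least $\tau/2$, the walk $v_0v_1v_2$ is thin and has both ends in $Y_3$. Each two-edge walk has probability at most $16/(d^2n)$. Hence there are at least $\tau d^2n/64$ thin paths with both ends in $Y_3$.

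Choose a family of at least $\tau d^2n/256$ of these paths whose middle vertices lie on the same side and are either all spreading or all not spreading. We may assume that this side is $V^-$, as we can reverse all edges of $D$ and of $T$. We choose the root and the seeds of $T$ after this reversal.

Starting from $G$, repeatedly delete an edge that lies in fewer than $16\sigma d$ remaining paths of the family, or a vertex of degree less than $16\sigma d$. Each edge lies in at most $Kd$ paths of the family, so we destroy at most $16\sigma d\cdot2dn+16\sigma d\cdot Kdn<\tau d^2n/256$ paths. We are left with a non-empty graph $\Gamma\subseteq G$ such that
\begin{enumerate}[(G1)]
\item $\delta(\Gamma)\ge16\sigma d$;
\item each $x\in V(\Gamma)\cap V^+$ lies in $Y_3$, and $N_\Gamma(x)$ is scattered towards $\Gamma$;
\item either all or none of the vertices of $V(\Gamma)\cap V^-$ are spreading.
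\end{enumerate}
For (G2), note that each $u\in N_\Gamma(x)$ lies on at least $16\sigma d$ thin paths $xux'$ in $\Gamma$, and no such $x'$ is in $\partial N_\Gamma(x)$.

\paragraph{Plan of the embedding.}
Call the components of $T[S]$ \emph{knots}. The root of each knot is a source. Unless it is the root of $T$, its parent lies in a link, and by Lemma~\ref{lem:tree} this parent is not the root of the link. We treat the knots from the top down, one in each round. In a round we embed the link above the knot, the knot itself, and possibly some of its pendant pieces. We also \emph{reserve} at most $\beta^2d$ untaken vertices. The following will hold after each round.
\begin{enumerate}[(E1)]
\item The neighbourhood of the image of each embedded source seed contains a reserved fan towards $\Gamma$.
\item For each embedded sink seed, either all pieces adjacent to it are embedded, or the neighbourhood of its image contains a reserved fan towards $G$.
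\item Reserved vertices are only taken by embedding roots of pieces.
\end{enumerate}
Let $U$ denote the set of all taken or reserved vertices and their twins. There are at most $30/\beta$ rounds, so $|U|\le5d$ at all times.

\paragraph{Using a fan.}
Let $F$ be an unembedded piece whose parent has a reserved fan towards $\Lambda\in\{\Gamma,G\}$, and let $Z\supseteq U$ with $|Z|\le d/\sigma^4$. Lemma~\ref{lem:core}, with $a=16\sigma d$ and $b=Kd$, gives $Z^*\supseteq Z$ with $|Z^*|\le d/\sqrt\gamma$ such that all degrees in $\Lambda-Z^*$ are at least $4\sigma d$. At least $\beta^5d$ vertices of the fan have at least $\sigma d/2$ neighbours in $\Lambda-Z^*$. By (E3) and~\eqref{eq:few}, one of them is not taken. So, greedily,
\begin{equation}\label{eq:use}
\text{we can embed $F$ with its root in the fan and the rest in $\Lambda-Z^*$.}
\end{equation}
This preserves (E3).

\paragraph{Embedding the link.}
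Consider the round of a knot $A$, and fix $U$ as it is at the start of this round. Set $Z_0=U$. For $j=0,1,2$, obtain $Z_{j+1}$ from $Z_j$ by adding all vertices with at least $\sigma d/2$ neighbours in $Z_j$. Then $|Z_3|\le5d(3K/\sigma)^3\le d/\sigma^4$.

The parent of the link above $A$ is a source. By (E1), we can embed this link using~\eqref{eq:use} with $\Lambda=\Gamma$ and $Z=Z_3$. Set $\Gamma'=\Gamma-Z_3^*$, so that $\delta(\Gamma')\ge4\sigma d$. The parent of $A$ is mapped to some $y\in V(\Gamma')\cap V^-$. Let $L$ be the set of vertices taken by the link; it has at most $\beta d$ vertices on each side. In the first round there is no link. Then $Z_3=L=\emptyset$ and $\Gamma'=\Gamma$, and we let $y$ be any vertex of $V(\Gamma)\cap V^-$.

Call an embedding of $A$ in $G$ \emph{free} if it avoids $Z_1\cup L$, maps the root to $N(y)$, maps all sources to $V(\Gamma)$, and maps all sinks to spreading vertices.

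\paragraph{Case 1: $A$ has a free embedding.}
We use this embedding. The image $v$ of each seed of $A$ has a set of at least $\sigma d$ neighbours that is scattered towards $\Gamma$ if the seed is a source, by (G1) and (G2), and towards $G$ if it is a sink. As $v\notin Z_1$, fewer than $\sigma d/2$ of these neighbours lie in $U$, and at most $2\beta d$ were taken in this round. Apply Lemma~\ref{lem:fan} to the sets of remaining neighbours, whose union has size at most $|S|Kd\le d/\beta^2$, and reserve the resulting set $R$. This ends the round, and (E1)--(E3) hold.

\paragraph{Case 2: $A$ has no free embedding.}
We will find a hub. Observe that $y$ is not spreading, since otherwise, by (G3), embedding $A$ greedily in $\Gamma'-L$ would give a free embedding. Thus $|\scat(N(y))|<\sigma d$. Set
\[
X=N_{\Gamma'}(y)\setminus\big(\scat(N(y))\cup L\big),\qquad X_2=\partial N(y),\qquad X_1=\partial X_2,\qquad X_0=\partial X_1.
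\]
Then $|X|\ge(3\sigma-\beta)d$, and each vertex of $X$ has fewer than $\sigma d$ neighbours outside $X_2$. Also, $|X_2|\le K^2d/\gamma$, and all four sets have size at most $d/\gamma^7$.

Let $\Sigma$ be the set of spreading vertices in $X_2\setminus(Z_1\cup L)$. There are fewer than $\sigma^2d^2$ edges between $X$ and $\Sigma$. Otherwise these edges would contain a subgraph of minimum degree at least $\sigma^2\gamma d/(2K^2)\ge|S|$, and embedding $A$ greedily in it would give a free embedding. So the set $X_3$ of vertices of $X$ with fewer than $\sigma d$ neighbours in $\Sigma$ has size at least $(2\sigma-\beta)d$.

For $x\in X_3$, the set $R_x=(N_{\Gamma'}(x)\cap X_2)\setminus L$ has size at least $2\sigma d$ and is scattered towards $\Gamma$. Lemma~\ref{lem:fan} gives a set $R\subseteq\bigcup_xR_x$ of at most $\beta^2d$ untaken vertices such that each $R\cap R_x$ is a fan towards $\Gamma$. We reserve $R$. Let $U'$ consist of $U\cup L\cup R$ and the twins of the vertices in $R$. Then $U'\setminus U$ has at most $2\beta d$ vertices on each side. Define
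\begin{align*}
W_3&=X_3\setminus U', & W_2&=(X_2\cap Y_2)\setminus(Z_2\cup U'\cup\Sigma),\\
W_0&=X_0\setminus U', & W_1&=(X_1\cap Y_1)\setminus(Z_1\cup U'\cup\scat(X_1)),
\end{align*}
and $O=W_2\cap\scat(X_2)$. We claim that
\begin{equation}\label{eq:hub}
(W_0,W_1,W_2,W_3;O)\text{ is a hub.}
\end{equation}

The size conditions hold, and $O$ is scattered. Let $i\in\{1,2,3\}$ and $w\in W_i\setminus O$. Then $w\in Y_i\setminus Z_i$, where for $i=3$ we use (G2) and $w\in V(\Gamma')$. So $w$ has at least $(1-2\xi)d$ neighbours in $Y_{i-1}$. Of these,
\begin{itemize}
\item fewer than $\sigma d/2+2\beta d\le\sigma d$ lie in $Z_{i-1}\cup U'$, as $w\notin Z_i$;
\item fewer than $\sigma d$ lie outside $X_{i-1}$, as $w\in X$ if $i=3$, and $w\notin\scat(X_i)$ otherwise;
\item if $i=3$, fewer than $\sigma d$ lie in $\Sigma$, as $w\in X_3$;
\item if $i=2$, fewer than $\sigma d$ lie in the scattered set $\scat(X_1)$, as $w$ lies in $X_2\setminus(Z_1\cup L\cup\Sigma)$ and hence is not spreading.
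\end{itemize}
So $w$ has at least $(1-2\xi-3\sigma)d\ge(1-3\xi)d$ neighbours in $W_{i-1}$. This proves~\eqref{eq:hub}.

Let $T'$ consist of $A$ and all pieces adjacent to sinks of $A$. These pieces are pendant by Lemma~\ref{lem:tree}. So Lemma~\ref{lem:hub} embeds $T'$ in $G-U'$, with the sources of $A$ mapped to $W_3$. This extends our embedding, because $W_3\subseteq N(y)$ and $U'$ contains all taken vertices. A source mapped to $x$ has the reserved fan $R\cap R_x$, and no reserved vertex is taken by $T'$. So (E1)--(E3) hold, and the round ends.

\paragraph{Finishing the embedding.}
After the last round, only pendant pieces remain. By (E1) and (E2), the parent of each of them has a reserved fan. We embed them one after another using~\eqref{eq:use}, each time taking for $Z$ the current set $U$. This completes an embedding of $T$, a contradiction. Theorem~\ref{thm:main} is proved.\qed

\section{Sharpness: The proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

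We use the caterpillars of Gutin and Hao~\cite{gh}, now with a spine of constant order. Let $s$ be large. Obtain $T$ from an antidirected path on $r$ vertices, the spine, by attaching $s-1$ leaves to each of its vertices, keeping the tree antidirected. As $r$ is even, $T$ is balanced. It has $k=rs-1$ edges, and $\Delta(T)\le s+1\le2k/r$.

Let $D$ be a uniformly random tournament on $n=\lceil(1+2^{-r})rs\rceil$ vertices. By Chernoff's inequality and a union bound, the following two properties hold with probability tending to $1$ as $s\to\infty$. First, $\delta^0(D)\ge(\frac12-o(1))n>(1+2^{-r-1})\frac k2$. Second, for all disjoint sets $A,B$ of size $r/2$, at least $(2^{-r}-o(1))n$ vertices outside $A\cup B$ are in-neighbours of all of $A$ and out-neighbours of all of $B$.

Suppose such a tournament contains $T$, and let $A$ and $B$ be the images of the sources and of the sinks of the spine. None of the vertices just counted can be the image of a leaf. So $rs\le(1-2^{-r}+o(1))n=(1-4^{-r}+o(1))rs$, which is false for large $s$.\qed

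\section{Conclusion}\label{sec:concl}

\paragraph{The constant $c$.}
Because we use regularity, our proof gives only a tower-type bound on $1/c$ in terms of $1/\eta$. Proposition~\ref{prop:sharp} shows that $c=O(1/\log(1/\eta))$ is necessary in Theorem~\ref{thm:balanced}. Is this the right order?

\paragraph{Exact bounds.}
Our results are asymptotic, and by~\cite{gh} some error term is needed already for maximum degree $(1+o(1))k/\log_2k$. We do not know whether, for large $k$, the condition $\bar\delta^0(D)>\frac k2$ forces all balanced $k$-edge antitrees of constant maximum degree, or even those of maximum degree $o(k/\log k)$.

\paragraph{Different in- and out-degrees.}
For a $k$-edge antitree with $a$ sources, $b$ sinks and maximum degree $o(k)$, Theorem~\ref{thm:main} asks for in- and out-degrees of about $\max\{a,b\}$. Do minimum out-degree $b+o(k)$ and minimum in-degree $a+o(k)$ suffice?

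\end{document}
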